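\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Lifshitz Tails and Localization at All Spectral Edges\\ of Typical Generalized Alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Schr\"odinger operators on $\R^d$ with a periodic background and with single site potentials drawn independently from a finite list. No sign, symmetry or smallness condition is imposed. For almost every choice of the potentials in a space of rapidly decaying functions, we prove Anderson localization near every edge of the spectrum, internal edges included, with at most one exceptional choice of the concentrations per edge. Exponential decay of the potentials is allowed if $d\ge2$, and Gaussian decay if $d\ge3$. We also prove that the density of states typically vanishes faster than any power at every edge. For potentials decaying like $|x|^{-\alpha}$ with $d<\alpha\le d+2$, we find the exact Lifshitz exponent. The results apply in particular to Bernoulli alloys with a single site potential that changes sign.
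\end{abstract}

\section{Introduction}

An alloy made of $M$ kinds of atoms is described by the operator
\begin{equation}\label{eq:H}
H_\omega=-\Delta+V_0+V_\omega,\qquad V_\omega(x)=\sum_{\gamma\in\Z^d}U_{\omega(\gamma)}(x-\gamma),
\end{equation}
acting in $L^2(\R^d)$, $d\ge1$. Here
\begin{itemize}
\item $V_0$ is real, bounded and $\Z^d$-periodic;
\item $U_1,\dots,U_M$ are the potentials of the atoms, $M\ge2$;
\item the $\omega(\gamma)$ are independent, and $\PP(\omega(\gamma)=k)=p_k>0$ for $k=1,\dots,M$.
\end{itemize}
Following Klopp and Nakamura \cite{KN2}, we call this a generalized alloy type model. Let $\Sigma$ be its almost sure spectrum. A \emph{spectral edge} is a finite endpoint of a component of $\R\setminus\Sigma$. Lifshitz's picture says that states near an edge are produced by rare arrangements of atoms. The density of states should therefore be very thin there, and the states should be localized.

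This picture is well established when the $U_k$ are multiples of one function of fixed sign, so that $H_\omega$ is monotone in the disorder. For the tails, see \cite{KS} at the bottom of $\Sigma$ and \cite{Kl1,Kl2} at internal edges. Localization at internal edges is proved in \cite{BCH,KSS,Ve,ST} for monotone models whose coupling constants have a regular distribution. For discrete distributions and $d\ge2$, localization at the bottom of the spectrum is due to Bourgain and Kenig \cite{BK}, see also \cite{GK}; for the lattice see \cite{DS,LZ,LLZ}. These proofs use monotonicity and unique continuation.

Without monotonicity, one does not even know which configurations produce a given edge. At the bottom of $\Sigma$, reflection symmetry identifies them. This gives Lifshitz tails for sign indefinite models \cite{KN1,KN2} and localization for the random displacement model with a continuous distribution \cite{KLNS}; see \cite{Sh} for some cases without symmetry. These methods rely on the positivity of the ground state and do not reach internal edges. Moreover the picture can fail: \cite{KN2} characterizes the symmetric alloys which have a van Hove singularity instead of a Lifshitz tail.

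The purpose of this paper is to show that such failures are exceptional. For almost every alloy, Lifshitz's picture holds at all spectral edges at once.

\subsection{The model}

We write $|x|$ for the maximum norm on $\R^d$. The decay of the potentials is measured by a weight $g$.

\begin{ass}\label{ass:A}
The function $g$ is one of the following:
\begin{itemize}
\item[(E)] $g(r)=\exp(-\nu r^\beta)$, with $\nu>0$ and $0<\beta<d$;
\item[(P)] $g(r)=(1+r)^{-\alpha}$, with $\alpha>d$.
\end{itemize}
\end{ass}

Let $X$ be the Banach space of real continuous functions $u$ on $\R^d$ such that $u(x)/g(|x|)\to0$ at infinity, with the norm $\sup|u(x)|/g(|x|)$. It is enough to let a single function vary.

\begin{ass}\label{ass:B}
We fix $v_1,\dots,v_M\in X$ and a non-constant function $f:\{1,\dots,M\}\to[-1,1]$, and we take
\[
U_k=v_k+f(k)u,\qquad u\in X .
\]
\end{ass}

If $f$ is the indicator function of $\{1\}$, then one atom varies and the others are arbitrary. If all $v_k$ vanish, we obtain the usual alloy type model. We set
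\[
\bar f=\sum_k p_kf(k).
\]
For $M=2$, giving $\bar f$ is the same as giving the concentration $p_1$.

The words ``almost every $u\in X$'' have their usual infinite dimensional meaning \cite{Ch,HSY}. A Borel set $Z\subset X$ is \emph{shy} if there is a compactly supported probability measure $\mu$ on $X$ with $\mu(Z-u)=0$ for all $u\in X$. A property holds for almost every $u$ if it holds outside a shy set. Countable unions of shy sets are shy, shy sets have empty interior, and in finite dimension they are the Lebesgue null sets. Our measures $\mu$ will be explicit. Each is the law of a series $\sum t_ie_i$, where $\sum\|e_i\|_X<\infty$ and the $t_i$ are independent and uniform on $[0,1]$.

\subsection{The results}

Let $\chi_x$ be the indicator function of the unit cube centered at $x\in\Z^d$. The set $\Sigma$ does not depend on $p=(p_1,\dots,p_M)$, and it has at most countably many edges. Our main result is the following.

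\begin{thm}\label{th:loc}
Suppose Assumptions \ref{ass:A} and \ref{ass:B}. In case (P), suppose also that $\alpha\ge\alpha_0$, where $\alpha_0$ depends only on $d$ and $M$. Then, for almost every $u\in X$, one can attach to each spectral edge $E_0$ a real number $c(E_0)$ with the following property. For every $p$ such that $\bar f\ne c(E_0)$, there is an open interval $I\ni E_0$ such that:
\begin{itemize}
\item[(i)] almost surely, $H_\omega$ has pure point spectrum in $I$, and the corresponding eigenfunctions decay exponentially;
\item[(ii)] in case (E), there are $C,\theta>0$ such that, for all $x,y\in\Z^d$,
\[
\EE\Big(\sup_{t\in\R}\|\chi_xe^{-itH_\omega}\one_I(H_\omega)\chi_y\|\Big)\le Ce^{-|x-y|^\theta}.
\]
\end{itemize}
\end{thm}

Thus almost every binary alloy is localized near all its edges, for all but countably many concentrations. To our knowledge, no localization theorem was available in $d\ge2$ at general internal edges for a non-monotone alloy with discrete disorder.

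We next describe the density of states. Its mass near $E_0$ is
\[
N(E_0,\e)=\EE\tr\big(\chi_0\one_{[E_0-\e,E_0+\e]}(H_\omega)\chi_0\big).
\]

\begin{thm}\label{th:tail}
Suppose Assumptions \ref{ass:A} and \ref{ass:B}. For almost every $u\in X$, there is a set $\mathcal Z\subset\R$ of Hausdorff dimension zero such that, if $\bar f\notin\mathcal Z$, the following holds at every spectral edge $E_0$.
\begin{itemize}
\item[(i)] In case (E), $N(E_0,\e)$ vanishes faster than any power of $\e$. More precisely,
\[
\liminf_{\e\to+0}\frac{\log|\log N(E_0,\e)|}{\log|\log\e|}\ge\frac d\beta>1 .
\]
\item[(ii)] In case (P), all limit points of $\log|\log N(E_0,\e)|/\log\e$ as $\e\to+0$ lie between $-\max\{\frac d2,\frac d{\alpha-d}\}$ and $-\frac d{\alpha-d}$. In particular, if $\alpha\le d+2$,
\[
\lim_{\e\to+0}\frac{\log|\log N(E_0,\e)|}{\log\e}=-\frac d{\alpha-d}.
\]
\end{itemize}
\end{thm}

The exponent $d/(\alpha-d)$ is the one known for positive long range potentials \cite{KS,Kl2}.

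\begin{rem}
Some potentials must be excluded, as the van Hove examples of \cite{KN2} show. We do not know whether the exceptional values of $\bar f$ are really needed. The tails of $u$ are essential to our method. The $v_k$ may have compact support, and $u$ may be arbitrarily small in $X$, but the theorems say nothing about an individual compactly supported alloy.
\end{rem}

Both proofs start from one observation. If we vary $u$ near a distant point $n$, the energy of a state changes at a rate given by the composition of the alloy at distance $n$ from the state.

First, an edge is a semiconcave or semiconvex function of $u$, so its second differences are small for almost every $u$. It follows that all states near the edge, in all configurations, see the same composition. Unless this composition is $\bar f$, such states can exist only where a large deviation occurs. We never need to identify the extremal configurations. This is a quantitative version of the idea behind Ma\~n\'e's generic uniqueness of minimizing measures \cite{Ma}.

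Second, two distant localized states see different arrangements of atoms, because translates of a random configuration are almost orthogonal. (This is the incoherence property used in sparse recovery \cite{DH}.) Their energies therefore cross transversally as $u$ varies, and they are well separated for almost every $u$. This replaces the Wegner estimate and unique continuation in a multiscale analysis \cite{FS,vDK}. Tails of fixed sign have been used to regularize Bernoulli disorder in \cite{Bo,Chu1}, and infinitely many parameters have been used to separate eigenvalues of deterministic operators in \cite{Chu2}.

Sections \ref{sec:rigid} and \ref{sec:sep} carry out these two steps. The main theorems are proved in Section \ref{sec:main}, and Section \ref{sec:appl} states their consequences for particular alloys.

We end with notation and some standard facts. For $x\in\Z^d$ and an integer $L\ge0$, let
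\[
B_L(x)=\{y\in\Z^d:|y-x|\le L\},\qquad \Lambda_L(x)=x+[-L-\tfrac12,L+\tfrac12]^d,
\]
and let $B_L=B_L(0)$, $\|\phi\|_x=\|\chi_x\phi\|$. We put $w(x)=\prod_i(1-|x_i|)_+$, so that $\sum_\gamma w(x-\gamma)=1$. We write $H_\omega(u)$ and $\Sigma(u)$ when $u$ varies. Constants denoted by $C$ do not depend on $\omega$ or on the scales.

If $\omega$ and $\omega'$ agree on $B_{2L}(x)$, then
\begin{equation}\label{eq:T}
\sup_{\Lambda_L(x)}|V_\omega-V_{\omega'}|\le T(L):=C\sum_{|n|>2L}g(|n|/2).
\end{equation}
We have $T(L)\le Ce^{-\nu L^\beta/2}$ in case (E) and $T(L)\le CL^{d-\alpha}$ in case (P). Almost surely every finite pattern occurs in $\omega$. So \eqref{eq:T} and Weyl's criterion show that $\Sigma$ is the union of the spectra of $H_\omega$ over \emph{all} configurations $\omega$; see \cite{KM}. The potentials are uniformly bounded. Hence, for $E$ in a bounded set,
\begin{equation}\label{eq:tr}
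\tr\big(\chi_x\one_{(-\infty,E]}(H_\omega)\chi_x\big)\le C,
\end{equation}
and every solution of $H_\omega\phi=E\phi$ satisfies
\begin{equation}\label{eq:int}
\|\nabla\phi\|_x\le C\sum_{y\in B_1(x)}\|\phi\|_y .
\end{equation}
Finally, almost every $E$ with respect to the spectral measure admits a polynomially bounded nonzero solution. For these facts see \cite{Si}.

\section{Rigidity of the states near a spectral edge}\label{sec:rigid}

For $j\ge1$ we put $R=2^j$ and
\[
e_j=\frac1{|B_R|}\sum_{n\in B_R}w(\cdot-n),\qquad \tau_j=j^{-2}|B_R|\,g(R+1).
\]
Then $\|\tau_je_j\|_X\le j^{-2}$ and $\tau_j\to0$. We have $H_\omega(u+se_j)=H_\omega(u)+sW_{j,\omega}$, where
\[
W_{j,\omega}(x)=\sum_\gamma f_{j,\omega}(\gamma)w(x-\gamma),\qquad
f_{j,\omega}(\gamma)=\frac1{|B_R|}\sum_{n\in B_R}f(\omega(\gamma-n)).
\]
So $W_{j,\omega}$ measures the composition of the alloy on the scale $R$, and $|W_{j,\omega}|\le1$. We also set
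\[
\delta_j=2^{-\sqrt j},\qquad s_j=\tau_j\delta_j^3,\qquad \e_j=\tau_j\delta_j^5 .
\]
Note that $\delta_j=R^{-o(1)}$ and
\begin{equation}\label{eq:eps}
|\log\e_j|=(\nu+o(1))R^\beta\ \text{ in case (E)},\qquad \e_j=R^{d-\alpha+o(1)}\ \text{ in case (P)}.
\end{equation}
The following statement does not involve $p$.

\begin{thm}\label{th:rigid}
For almost every $u\in X$ and each spectral edge $E_0$, there are numbers $c_j\in[-1,1]$ such that the following holds for all large $j$. For every configuration $\omega$ and every $\phi\in H^2(\R^d)$ with
\begin{equation}\label{eq:quasi}
\|\phi\|=1,\qquad \|(H_\omega-E_0)\phi\|\le\e_j,
\end{equation}
we have $|\jap{\phi,W_{j,\omega}\phi}-c_j|\le\delta_j/4$.
\end{thm}

Let $\lambda\in\mathbb Q$ and $\varsigma=\pm1$. On the open set where $\lambda\notin\Sigma(u)$, we define the continuous function
\[
F(u)=\sup_\omega\sup_{\|\phi\|=1}\jap{\phi,\varsigma(H_\omega(u)-\lambda)^{-1}\phi}
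\]
and its second differences
\[
D_j(u)=F(u+s_je_j)+F(u-s_je_j)-2F(u),
\]
which make sense for large $j$.

\begin{lem}\label{lem:second}
For almost every $u$, every rational $\lambda\notin\Sigma(u)$ and both signs $\varsigma$, we have $D_j(u)\le s_j\delta_j^2$ for all large $j$.
\end{lem}

\begin{proof}
Fix $\lambda$, $\varsigma$ and a rational $\rho>0$. For $j$ so large that $2\tau_j\le\min\{\rho,1\}$, let
\[
Z_j=\{u:\dist(\lambda,\Sigma(u))>2\rho,\ D_j(u)>s_j\delta_j^2\}.
\]
It suffices to show that $\limsup Z_j$ is shy.

Consider a segment $\{u'+ye_j:0\le y\le\tau_j\}$ which meets $Z_j$. For $-\tau_j\le y\le2\tau_j$ and all $\omega$, the resolvent $G(y)=(H_\omega(u'+ye_j)-\lambda)^{-1}$ has norm at most $1/\rho$. The resolvent identity gives
\begin{equation}\label{eq:res}
\|G(y+s)-G(y)+sG(y)W_{j,\omega}G(y)\|\le\rho^{-3}s^2 .
\end{equation}
Let $h(y)=F(u'+ye_j)$, $s=s_j$ and $D(y)=h(y+s)+h(y-s)-2h(y)$. The function $h$ has Lipschitz constant at most $\rho^{-2}$. By \eqref{eq:res}, $D\ge-2\rho^{-3}s^2$. On the other hand,
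\[
\int_0^{\tau_j}D\,dy=\int_0^s\big(h(\tau_j+y)-h(\tau_j+y-s)-h(y)+h(y-s)\big)dy\le2\rho^{-2}s^2 .
\]
Hence the integral of the positive part of $D$ is at most $C_\rho s^2$. The proportion of the segment which lies in $Z_j$ is therefore at most
\[
\frac{C_\rho s_j^2}{\tau_js_j\delta_j^2}=C_\rho\delta_j .
\]
Let $\mu$ be the law of $\sum_jt_j\tau_je_j$. By Fubini's theorem, $\mu(Z_j-u)\le C_\rho\delta_j$ for every $u$. Since $\sum\delta_j<\infty$, the Borel--Cantelli lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
Let $u$ be as in Lemma \ref{lem:second}. Choose a rational $\lambda$ in a component of $\R\setminus\Sigma$ adjacent to $E_0$. Let $b=E_0-\lambda$ and let $\varsigma$ be the sign of $b$. Then $F(u)=1/|b|$.

Suppose $(\omega,\phi)$ satisfies \eqref{eq:quasi}, and let $G=(H_\omega-\lambda)^{-1}$. Then
\[
\|G\phi-b^{-1}\phi\|=|b|^{-1}\|G(H_\omega-E_0)\phi\|\le C\e_j .
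\]
We use $(\omega,\phi)$ as a trial pair in the definition of $F(u\pm s_je_j)$. By \eqref{eq:res},
\[
F(u\pm s_je_j)\ge F(u)\mp\varsigma s_jb^{-2}\jap{\phi,W_{j,\omega}\phi}-C(\e_j+s_j^2).
\]
Let $(\omega',\phi')$ be another pair satisfying \eqref{eq:quasi}. Use one pair with the upper sign and the other with the lower sign, and add. Since the two pairs can be exchanged, we get
\[
\big|\jap{\phi,W_{j,\omega}\phi}-\jap{\phi',W_{j,\omega'}\phi'}\big|
\le\frac{b^2D_j(u)+C(\e_j+s_j^2)}{s_j}\le C\delta_j^2 .
\]
The right hand side is at most $\delta_j/4$ for large $j$. Since $E_0\in\Sigma$, there is at least one pair $(\omega',\phi')$ satisfying \eqref{eq:quasi}, and we take $c_j=\jap{\phi',W_{j,\omega'}\phi'}$.
\end{proof}

We now bring in the probability. Given $u$, $E_0$ and $p$, we call $j$ \emph{admissible} if the conclusion of Theorem \ref{th:rigid} holds for $j$ and $|c_j-\bar f|\ge\delta_j$. Let $\mathcal B_{j,\omega}$ be the union of the cubes $\gamma+(-1,1)^d$ over all $\gamma$ such that $|f_{j,\omega}(\gamma)-\bar f|>\delta_j/4$. By Hoeffding's inequality,
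\begin{equation}\label{eq:hoef}
\PP\big(\mathcal B_{j,\omega}\cap\Lambda_\ell(x)\ne\emptyset\big)\le2(2\ell+3)^d\exp(-\delta_j^2R^d/32).
\end{equation}

\begin{lem}\label{lem:mass}
If $j$ is admissible and $(\omega,\phi)$ satisfies \eqref{eq:quasi}, then
\[
\|\one_{\mathcal B_{j,\omega}}\phi\|^2\ge\delta_j/4 .
\]
\end{lem}

\begin{proof}
We have $|W_{j,\omega}-\bar f|\le\delta_j/4$ outside $\mathcal B_{j,\omega}$, and $|W_{j,\omega}-\bar f|\le2$ everywhere. Thus
\[
\tfrac34\delta_j\le|\jap{\phi,(W_{j,\omega}-\bar f)\phi}|\le\tfrac14\delta_j+2\|\one_{\mathcal B_{j,\omega}}\phi\|^2 .\qedhere
\]
\end{proof}

\section{Lower bounds on eigenvalue distances}\label{sec:sep}

Let $\kappa=18d$. For an integer $\ell\ge2$, we set
\[
L=\ell^\kappa,\qquad S=4L+1,\qquad \eta=g(\ell^9),\qquad \vartheta(\ell)=\frac{g(\ell^9)}{g(\ell^8+1)},
\]
and $\T=\Z^d/S\Z^d$. We regard $\pi\in\{1,\dots,M\}^{\T}$ as a periodic configuration on $\Z^d$. Let $H_\pi^{\rm per}$ be the operator $H_\pi$ on the torus $\R^d/S\Z^d$, and let $E_1(\pi)\le E_2(\pi)\le\cdots$ be its eigenvalues. A normalized eigenfunction $\psi$ is called \emph{peaked} if
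\[
\max_{z\in\T}\|\psi\|_z^2\ge\ell^{-d-3/2}.
\]
In this section $\pi$ and $\pi'$ are independent, and each has independent entries with law $p$.

\begin{thm}\label{th:sep}
There is $C_1=C_1(d,M)$ such that the following holds for almost every $u\in X$, every $p$ and all large $\ell$. With probability at least $1-e^{-\ell}-\ell^{C_1}\vartheta(\ell)$, we have
\[
|E_i(\pi)-E_{i'}(\pi')|>2\eta
\]
whenever $i,i'\le S^{2d}$ and $E_i(\pi)$ has a peaked eigenfunction.
\end{thm}

Put $r=\ell^8$ and $\rho=\ell^{-d-2}$. For a normalized function $\psi$ on the torus, extended periodically, let
\[
a_z(\psi)=\int_{\R^d}w(x-z)|\psi(x)|^2dx,\qquad Y_n(\pi,\psi)=\sum_{z\in\T}a_z(\psi)f(\pi(z-n)).
\]
Then $\sum_{z\in\T}a_z(\psi)=1$ and $a_z(\psi)\ge2^{-d}\|\psi\|_z^2$. The number $Y_n(\pi,\psi)$ is the expectation in the state $\psi$ of the derivative of $H^{\rm per}_\pi(u)$ in the direction $w(\cdot-n)$. We say that $\psi$ and $\psi'$ are \emph{transversal} if
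\[
\max_{n\in B_r}|Y_n(\pi,\psi)-Y_n(\pi',\psi')|\ge\rho .
\]
The first lemma shows that a peaked function is transversal to every function on the other torus. It does not involve $u$.

\begin{lem}\label{lem:incoh}
Fix $p$. For large $\ell$, the following holds with probability at least $1-e^{-\ell}$: if $\psi,\psi'$ are normalized and $\max_z\|\psi\|_z^2\ge\ell^{-d-3/2}$, then $\psi$ and $\psi'$ are transversal.
\end{lem}

\begin{proof}
Let $z$ run over the disjoint union of two copies of $\T$. Put $\xi_z=f(\pi(z))-\bar f$ on the first copy and $\xi_z=f(\pi'(z))-\bar f$ on the second. These variables are independent and centered, with variance $\Var f>0$. Let
\[
\Gamma_{zz'}=\frac1{|B_r|}\sum_{n\in B_r}\xi_{z-n}\xi_{z'-n},
\]
where each shift is taken within its own copy. Then $\EE\Gamma_{zz'}=\delta_{zz'}\Var f$.

Since $2r+1\le S$, each variable occurs in at most two terms of the sum. Thus $\Gamma_{zz'}$ depends on at most $2|B_r|$ variables, and changing one of them changes it by at most $8/|B_r|$. The bounded differences inequality \cite{Mc} gives
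\[
\PP(|\Gamma_{zz'}-\EE\Gamma_{zz'}|>\rho)\le2e^{-\rho^2|B_r|/64}\le2e^{-\ell^2/64}.
\]
There are $4S^{2d}$ pairs $(z,z')$. So, with probability at least $1-e^{-\ell}$, all the deviations are at most $\rho$. We work on this event.

Let $k_z=a_z(\psi)$ on the first copy and $k_z=-a_z(\psi')$ on the second. Then $\sum k_z=0$ and $\sum|k_z|=2$, and
\[
y_n:=Y_n(\pi,\psi)-Y_n(\pi',\psi')=\sum_{z'}k_{z'}\xi_{z'-n}.
\]
Choose $z$ in the first copy with $k_z\ge2^{-d}\ell^{-d-3/2}$. Since $|\xi|\le2$,
\[
2\max_{n\in B_r}|y_n|\ge\frac1{|B_r|}\sum_{n\in B_r}y_n\xi_{z-n}=\sum_{z'}k_{z'}\Gamma_{zz'}\ge k_z\Var f-2\rho .
\]
For large $\ell$, the right hand side is at least $2\rho$.
\end{proof}

Let $\mathcal R_\ell(u)$ be the set of pairs $(\pi,\pi')$ for which there are $i,i'\le S^{2d}$ such that $|E_i(\pi)-E_{i'}(\pi')|\le2\eta$ and these two eigenvalues have transversal normalized eigenfunctions.

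\begin{lem}\label{lem:cross}
For almost every $u$ and all large $\ell$, we have $\sup_p\PP(\mathcal R_\ell(u))\le\ell^{C_1}\vartheta(\ell)$.
\end{lem}

\begin{proof}
In this proof, $C$ depends only on $d$ and $M$. Fix $(\pi,\pi')$. The set
\[
Z(\pi,\pi')=\{u:(\pi,\pi')\in\mathcal R_\ell(u)\}
\]
is closed, by compactness of the eigenfunctions.

Fix $n\in B_r$ and consider the operators along a line $u'+sw(\cdot-n)$. They have the form $H+sW$ with $\|W\|\le1$. By the min-max principle, the sum of the first $i$ eigenvalues is concave in $s$, and its Lipschitz constant is at most $i$. Hence $E_i$ is Lipschitz, and its derivative agrees almost everywhere with a function of total variation at most $4i$.

For almost every $s$, all the $E_i$ are differentiable. At such a point, every normalized eigenfunction $\psi$ of $E_i$ satisfies
\begin{equation}\label{eq:FH}
dE_i/ds=\jap{\psi,W\psi}=Y_n(\pi,\psi).
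\end{equation}
To see this, let $\Pi$ be the eigenprojection. The right derivatives of the ordered eigenvalues which meet at $E_i$ are the eigenvalues of $\Pi W\Pi$ in increasing order. The left derivatives are the same numbers in decreasing order. So $\Pi W\Pi$ is a multiple of $\Pi$, which gives \eqref{eq:FH}.

Now let $h(s)=E_i(\pi)-E_{i'}(\pi')$ with $i,i'\le S^{2d}$. The variation of $h'$ is at most $8S^{2d}$. We can thus cut the line into at most $16S^{2d}/\rho+1$ intervals, on each of which $h'$ oscillates by at most $\rho/2$. If $|h'|\ge\rho$ at some point of such an interval, then on that interval $h'$ has constant sign and $|h'|\ge\rho/2$. Therefore
\begin{equation}\label{eq:meas}
\big|\{s:|h(s)|\le2\eta,\ |h'(s)|\ge\rho\}\big|\le\Big(\frac{16S^{2d}}\rho+1\Big)\frac{8\eta}\rho .
\end{equation}

Let $\mu$ be the law of
\[
\sum_{n\in\Z^d}t_n(1+|n|)^{-2d}g(|n|+1)\,w(\cdot-n).
\]
This series converges absolutely in $X$. We apply \eqref{eq:FH} and \eqref{eq:meas} in the variable $t_n$, and sum over $n\in B_r$ and $i,i'\le S^{2d}$. This gives, for every $u$,
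\begin{equation}\label{eq:Z}
\mu(Z(\pi,\pi')-u)\le\ell^C\vartheta(\ell).
\end{equation}

To treat all $p$ together, let $Q(\pi,\pi')$ be the supremum over $p$ of the probability of the pair $(\pi,\pi')$. Group the pairs according to the number of occurrences of each letter. There are at most $(2S^d+1)^M$ groups. Within one group, all pairs have the same probability for each $p$, so the sum of $Q$ over the group is at most $1$. Hence $\sum Q\le\ell^C$. The Borel function
\[
Q_\ell(u)=\sum_{(\pi,\pi')\in\mathcal R_\ell(u)}Q(\pi,\pi')
\]
dominates $\sup_p\PP(\mathcal R_\ell(u))$. By \eqref{eq:Z}, its integral with respect to any translate of $\mu$ is at most $\ell^{C_1-2}\vartheta(\ell)$, for a suitable $C_1(d,M)$. So the set where $Q_\ell>\ell^{C_1}\vartheta(\ell)$ has measure at most $\ell^{-2}$ for every translate of $\mu$. We conclude by the Borel--Cantelli lemma.
\end{proof}

Theorem \ref{th:sep} follows from Lemmas \ref{lem:incoh} and \ref{lem:cross}.

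\section{Proof of the main theorems}\label{sec:main}

From now on, $u$ lies outside the shy sets of Theorems \ref{th:rigid} and \ref{th:sep}, and $E_0$ is a spectral edge.

\subsection{The proof of Theorem \ref{th:tail}}

Let $\mathcal Z(E_0)$ be the set of real $c$ such that $|c-c_j|<\delta_j$ for infinitely many $j$. Since $\sum_j\delta_j^s<\infty$ for every $s>0$, this set has Hausdorff dimension zero. So does the union $\mathcal Z$ of these sets over all edges. If $\bar f\notin\mathcal Z$, all large $j$ are admissible.

Let $\Pi$ be the spectral projection of $H_\omega$ for $[E_0-\e_j,E_0+\e_j]$, and let $\mathcal B=\mathcal B_{j,\omega}$. Lemma \ref{lem:mass} implies $\Pi\le4\delta_j^{-1}\Pi\one_{\mathcal B}\Pi$. By stationarity,
\[
\EE\tr(\chi_0\Pi\one_{\mathcal B}\Pi\chi_0)=\sum_\gamma\EE\|\one_{\mathcal B}\chi_\gamma\Pi\chi_0\|_{HS}^2
=\sum_\gamma\EE\|\one_{\mathcal B}\chi_0\Pi\chi_{-\gamma}\|_{HS}^2=\EE\|\one_{\mathcal B}\chi_0\Pi\|_{HS}^2 .
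\]
Using \eqref{eq:tr} and \eqref{eq:hoef}, we obtain
\[
N(E_0,\e_j)\le C\delta_j^{-1}\exp(-\delta_j^2R^d/32)=\exp(-R^{d-o(1)}).
\]
Given a small $\e$, we apply this with the largest $j$ such that $\e_j\ge\e$. In view of \eqref{eq:eps}, this proves (i) and the upper bound $-d/(\alpha-d)$ in (ii).

It remains to bound $N(E_0,\e)$ from below in case (P). This part holds for all $u$ and $p$. Since $E_0$ is an edge, there is a sign $\varsigma$ such that
\begin{equation}\label{eq:edge}
|E-E_0|\le\varsigma(E-E_0)+C(E-E_0)^2\qquad\text{for all }E\in\Sigma .
\end{equation}
Let $s$ be a large integer. Choose $\omega$ and a normalized $\psi$ with $\|K\psi\|\le s^{-2}$, where $K=H_\omega-E_0$. Then $\|\nabla\psi\|\le C$. Take a smooth partition of unity $\sum\zeta_i^2=1$, subordinate to cubes $\Lambda_s(x_i)$ with bounded overlap, such that $|\nabla\zeta_i|\le C/s$ and $|\Delta\zeta_i|\le C/s^2$. For $\phi_i=\zeta_i\psi$, we have
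\begin{align*}
\jap{\phi_i,K\phi_i}&=\operatorname{Re}\jap{\zeta_i^2\psi,K\psi}+\||\nabla\zeta_i|\psi\|^2,\\
K\phi_i&=\zeta_iK\psi-2\nabla\zeta_i\cdot\nabla\psi-(\Delta\zeta_i)\psi .
\end{align*}
Summing over $i$ and using $\sum\|\phi_i\|^2=1$, we find a normalized $\phi$, supported in some $\Lambda_s(x)$, such that
\begin{equation}\label{eq:trial}
|\jap{\phi,K\phi}|+\|K\phi\|^2\le Cs^{-2}.
\end{equation}
Let $s'=\lceil s^{\max\{1,2/(\alpha-d)\}}\rceil$. By \eqref{eq:T}, the bound \eqref{eq:trial} remains true, with a larger $C$, for every $\omega'$ which agrees with $\omega$ on $B_{2s'}(x)$. By \eqref{eq:edge}, we then have $\jap{\phi,|H_{\omega'}-E_0|\phi}\le C_2s^{-2}$. So at least half of the spectral measure of $\phi$ lies within $2C_2s^{-2}$ of $E_0$. Hence
\[
|B_s|\,N(E_0,2C_2s^{-2})\ge\tfrac12\big(\min_kp_k\big)^{|B_{2s'}|}.
\]
This gives the remaining bound in (ii).\qed

\subsection{The proof of Theorem \ref{th:loc}}

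We set
\[
c(E_0)=\limsup_{j\to\infty}c_j,\qquad q=2d\kappa+1,\qquad \alpha_0=C_1+\kappa q+1 .
\]
Suppose $\bar f\ne c(E_0)$. Then there are infinitely many admissible $j$. All energies below lie in $[E_0-1,E_0+1]$.

We say that $x\in\Z^d$ is \emph{$(\ell,m,E)$-regular} for $\omega$ if
\begin{equation}\label{eq:reg}
\|\phi\|_x\le e^{-m\ell}\max_{y\in B_\ell(x)}\|\phi\|_y
\end{equation}
for every $\omega'$ which agrees with $\omega$ on $B_{2\ell}(x)$ and every solution $\phi\in H^2_{\rm loc}(\R^d)$ of $H_{\omega'}\phi=E\phi$. Otherwise $x$ is \emph{singular}. This property depends only on the letters in $B_{2\ell}(x)$. For $|x-x'|>4\ell$, let
\[
P(\ell,m,I)=\PP\big(\text{for some }E\in I,\text{ both }x\text{ and }x'\text{ are }(\ell,m,E)\text{-singular}\big).
\]
This number does not depend on $x$ and $x'$.

\begin{lem}\label{lem:init}
Let $j$ be admissible and large. Put $\ell=\lceil\e_j^{-3}\rceil$ and $I=[E_0-\e_j/2,E_0+\e_j/2]$. Then $P(\ell,\ell^{-1/2},I)\le\ell^{-q}$.
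\end{lem}

\begin{proof}
By \eqref{eq:eps}, we have $\ell\ge R+1$. Also $\log\ell=O(R^\beta)$ in case (E), where $\beta<d$, and $\log\ell=O(\log R)$ in case (P). So \eqref{eq:hoef} shows that $\mathcal B_{j,\omega}$ is disjoint from $\Lambda_\ell(x)$ with probability at least $1-\ell^{-q}$.

On this event the same is true of every $\omega'$ which agrees with $\omega$ on $B_{2\ell}(x)$. By Lemma \ref{lem:mass}, for $E\in I$ and every $h\in H^2$ supported in $\Lambda_\ell(x)$,
\[
\|(H_{\omega'}-E)h\|\ge\tfrac12\e_j\|h\|.
\]
Let $H_{\omega'}\phi=E\phi$, and let $s\ge2$ and $k\ge0$ satisfy $k+s\le\ell$. Take $h=\zeta\phi$, where $\zeta$ equals $1$ on $\Lambda_k(x)$, is supported in $\Lambda_{k+s-1}(x)$, and satisfies $|\nabla\zeta|+|\Delta\zeta|\le C/s$. By \eqref{eq:int},
\[
\|\phi\|_{L^2(\Lambda_k(x))}\le\frac C{s\e_j}\|\phi\|_{L^2(\Lambda_{k+s}(x))}.
\]
Choose $s$ of order $1/\e_j$ so that the factor is at most $1/e$. We can iterate $\lfloor\ell/s\rfloor\ge\ell^{2/3}/C$ times. For large $j$, this gives \eqref{eq:reg} with $m=\ell^{-1/2}$.
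\end{proof}

The next lemma is deterministic. We use the notation $L$, $S$, $\eta$ of Section \ref{sec:sep}.

\begin{lem}\label{lem:det}
Let $\ell$ be large, $0<m\le1$, and $H_{\omega'}\phi=E\phi$. Suppose that:
\begin{itemize}
\item[(a)] $\|(H_{\omega'}-E)h\|\ge\frac12\eta\|h\|$ for all $h\in H^2$ supported in $\Lambda_L(x)$;
\item[(b)] the sites of $B_L(x)$ which are $(\ell,m,E)$-singular for $\omega'$ are covered by fewer than $2\ell$ cubes $B_{4\ell}(z_i)$.
\end{itemize}
Then $\|\phi\|_x\le e^{-mL+L^{3/4}}\max_{y\in B_L(x)}\|\phi\|_y$.
\end{lem}

\begin{proof}
Let $\Phi(k)=\max_{y\in B_k(x)}\|\phi\|_y$. For $1\le k\le L-2$, apply (a) to $\zeta\phi$, where $\zeta$ equals $1$ on $\Lambda_k(x)$ and is supported in $\Lambda_{k+1}(x)$. By \eqref{eq:int}, there is a site $y$ such that
\begin{equation}\label{eq:jump}
k\le|y-x|\le k+2,\qquad \Phi(k)\le A\|\phi\|_y,\qquad A:=CL^{d/2}/\eta .
\end{equation}
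Since $\ell^{9d}=L^{1/2}$, we have $\log A\le2L^{1/2}$ for large $\ell$. Let $D=\lfloor m^{-1}\log A\rfloor+1$. Then $e^{mD}>A$ and $mD\le3L^{1/2}$.

Remove from $\{0,\dots,L-\ell\}$ the integers within distance $4\ell$ of the numbers $|z_i-x|$. What remains consists of at most $2\ell$ intervals of integers. They contain at least $L-\ell-2\ell(8\ell+1)$ points in total, and consecutive intervals are more than $\ell$ apart. If $[a,b]$ is one of them, every $y$ with $a\le|y-x|\le b$ is regular. We claim that
\begin{equation}\label{eq:grow}
\Phi(b+\ell)\ge e^{m(b-a-2D-2)}\Phi(a).
\end{equation}

We may assume $b-a>2D+2$ and $\Phi(a)>0$. By \eqref{eq:jump}, there is $y_0$ with $a+D\le|y_0-x|\le a+D+2$ and $\|\phi\|_{y_0}\ge\Phi(a)/A$. As long as $a\le|y_i-x|\le b$, regularity provides $y_{i+1}\in B_\ell(y_i)$ with $\|\phi\|_{y_{i+1}}\ge e^{m\ell}\|\phi\|_{y_i}$. The values increase strictly, so the process stops at some $y_n$.

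If $|y_n-x|<a$, then $n\ell\ge D$. This gives $\|\phi\|_{y_n}\ge e^{mD}\Phi(a)/A>\Phi(a)$, which is absurd. So $b<|y_n-x|\le b+\ell$ and $n\ell\ge b-a-D-2$. This proves \eqref{eq:grow}.

We multiply the inequalities \eqref{eq:grow} and use the monotonicity of $\Phi$. We obtain
\[
\Phi(L)\ge\exp\big(mL-25\ell^2-12\ell L^{1/2}\big)\Phi(0).
\]
Since $\ell\le L^{1/18}$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:step}
Let $\ell$ be large and $\frac12\ell^{-1/2}\le m\le1$. Suppose $P(\ell,m,I)\le\ell^{-q}$. Let $I'$ be the interval $I$ shortened by $\eta$ at both ends. Then
\begin{equation}\label{eq:step}
P(L,m-L^{-1/4},I')\le3e^{-\ell}+\ell^{C_1}\vartheta(\ell)\le L^{-q}.
\end{equation}
\end{lem}

\begin{proof}
Let $|x-x'|>4L$. Let $\pi$ and $\pi'$ be the $S$-periodic configurations which agree with $\omega$ on $B_{2L}(x)$ and on $B_{2L}(x')$ respectively. They are distributed as in Section \ref{sec:sep}.

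Call $\pi$ \emph{sparse} if there is no $E\in I$ for which $\T$ contains $2\ell$ sites, at mutual distances greater than $4\ell$, that are all $(\ell,m,E)$-singular for $\pi$. Such sites have disjoint neighborhoods of radius $2\ell$ in $\T$. Grouping them in pairs, we see that $\pi$ fails to be sparse with probability at most
\[
\big(S^{2d}P(\ell,m,I)\big)^\ell\le(5^{2d}/\ell)^\ell\le e^{-\ell}.
\]
Thus, outside an event whose probability is bounded by the middle term of \eqref{eq:step}, both $\pi$ and $\pi'$ are sparse and the conclusion of Theorem \ref{th:sep} holds. We assume this from now on.

We first show that every normalized eigenfunction $\psi$ of $H_\pi^{\rm per}$ with eigenvalue in $I$ is peaked. Its periodic extension is a solution on $\R^d$. Summing the square of \eqref{eq:reg} over the regular sites $z\in\T$, we get
\[
\sum_{z\text{ regular}}\|\psi\|_z^2\le(2\ell+1)^de^{-2m\ell}\le\tfrac12 .
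\]
By sparseness there are at most $2\ell(8\ell+1)^d$ singular sites. One of them therefore carries mass at least $\ell^{-d-3/2}$, as required.

Now let $E\in I'$. Each of the two torus operators has at most $CS^d\le S^{2d}$ eigenvalues below $E_0+1$. By Theorem \ref{th:sep} and the preceding paragraph, they cannot both have an eigenvalue within $\eta$ of $E$. The rest of the argument is symmetric in $x$ and $x'$, so suppose that $H_\pi^{\rm per}$ has none.

Let $\omega'$ agree with $\omega$ on $B_{2L}(x)$. A function supported in $\Lambda_L(x)$ may be viewed as a function on the torus. Moreover $T(L)\le\eta/2$ for large $\ell$; in case (P) this uses $\alpha>2d$. So \eqref{eq:T} gives hypothesis (a) of Lemma \ref{lem:det}. For sites in $B_L(x)$, regularity on the scale $\ell$ is the same for $\omega'$ as for $\pi$, and distances in $\Z^d$ equal distances in $\T$. Since $\pi$ is sparse, hypothesis (b) holds too. Therefore $x$ is $(L,m-L^{-1/4},E)$-regular.

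This proves the first inequality in \eqref{eq:step}. For the second, note that $\vartheta(\ell)\le\exp(-\nu\ell^{9\beta}/2)$ for large $\ell$ in case (E). In case (P), $\vartheta(\ell)\le(2/\ell)^\alpha$ and $\alpha\ge\alpha_0$.
\end{proof}

We now complete the proof. Take a large admissible $j$, let $\ell_0$ be the scale given by Lemma \ref{lem:init}, and let $\ell_{k+1}=\ell_k^\kappa$. We apply Lemma \ref{lem:step} repeatedly. This is possible because
\[
\sum_{k\ge1}\ell_k^{-1/4}\le m:=\tfrac12\ell_0^{-1/2},\qquad \sum_{k\ge0}g(\ell_k^9)\le\frac2{\ell_0}\le\frac{\e_j}4 .
\]
With $I=(E_0-\e_j/4,E_0+\e_j/4)$, we obtain
\begin{equation}\label{eq:msa}
P(\ell_k,m,I)\le\ell_k^{-q}\qquad\text{for all }k .
\end{equation}
In case (E), \eqref{eq:step} also gives $P(\ell_k,m,I)\le\exp(-\ell_k^{\theta'})$ for some $\theta'>0$ and all large $k$.

(i) We argue as in \cite{vDK}. Since $q>d\kappa$, \eqref{eq:msa} and the Borel--Cantelli lemma give the following almost surely. For every $x$, all large $k$ and all $E\in I$, either $x$ is $(\ell_k,m,E)$-regular, or every $y$ with $4\ell_k<|y-x|\le12\ell_{k+1}$ is.

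Let $\phi$ be a polynomially bounded solution with energy $E\in I$, and choose $x$ with $\|\phi\|_x\neq0$. By \eqref{eq:reg}, $x$ is singular for all large $k$, so the second alternative holds. If $8\ell_k\le|y-x|\le8\ell_{k+1}$, we can start from $y$ and iterate \eqref{eq:reg} $\lfloor|y-x|/(2\ell_k)\rfloor$ times. This gives
\[
\|\phi\|_y\le C_\phi(1+|y|)^{C_\phi}e^{-m|y-x|/4}.
\]
So every polynomially bounded solution with energy in $I$ decays exponentially, and the spectrum in $I$ is pure point.

(ii) Let $(\phi_i)$ be an orthonormal basis of eigenfunctions for the spectrum in $I$. The supremum in (ii) is at most $1$, and it is also at most $\sum_i\|\phi_i\|_x\|\phi_i\|_y$. Let $4\ell_k<|x-y|\le4\ell_{k+1}$. Outside an event of probability $P(\ell_k,m,I)$, at every energy in $I$ either $x$ or $y$ is regular. We apply \eqref{eq:reg} to each $\phi_i$ and use the Cauchy--Schwarz inequality together with $\sum_i\|\phi_i\|_z^2\le C$, which is \eqref{eq:tr}. This bounds the sum by $C\ell_k^de^{-m\ell_k}$. The expectation is therefore at most
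\[
C\ell_k^de^{-m\ell_k}+\exp(-\ell_k^{\theta'})
\]
for large $k$. Since $\ell_k\ge(|x-y|/4)^{1/\kappa}$, (ii) follows.\qed

\section{Application to Bernoulli and generalized alloys}\label{sec:appl}

In this section $g$ is as in case (E). We first consider the alloy type model
\[
H_\omega=-\Delta+V_0+\sum_{\gamma\in\Z^d}\omega_\gamma u(x-\gamma),
\]
where the $\omega_\gamma$ are independent and take two given values $a\ne b$, with probabilities $p_1$ and $1-p_1$. For sign indefinite $u$, this model was studied in \cite{KN1,KN2} at the bottom of the spectrum and under reflection symmetry. After rescaling $u$, it satisfies Assumption \ref{ass:B} with $v_1=v_2=0$, $f(1)=a$ and $f(2)=b$. Theorems \ref{th:loc} and \ref{th:tail} give the following.

\begin{thm}
Let $V_0$ and $a\ne b$ be arbitrary. For almost every $u\in X$, and for all but countably many $p_1\in(0,1)$, this operator has Anderson localization and strong dynamical localization near every spectral edge. For $p_1$ outside a set of Hausdorff dimension zero, its density of states vanishes faster than any power at every spectral edge.
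\end{thm}

If all the atoms in \eqref{eq:H} are allowed to vary, the exceptional hyperplane $\bar f=c(E_0)$ shrinks to a point.

\begin{thm}
For almost every $(U_1,\dots,U_M)\in X^M$ and each spectral edge $E_0$, conclusions (i) and (ii) of Theorem \ref{th:loc} hold for all probability vectors $p$ with positive entries, with at most one exception.
\end{thm}

\begin{proof}
Fix $k$ and let $f$ be the indicator function of $\{k\}$, so that only $U_k$ varies. The exceptional sets in Lemmas \ref{lem:second} and \ref{lem:cross} are defined by Borel conditions on the whole tuple $(U_1,\dots,U_M)$. The measures $\mu$ used there do not depend on the other potentials. Placing these measures on the $k$-th factor shows that the exceptional sets are shy in $X^M$. Remove them for $k=1,\dots,M$. For each remaining tuple and each edge, we obtain numbers $c^{(1)}(E_0),\dots,c^{(M)}(E_0)$ such that (i) and (ii) hold as soon as $p_k\ne c^{(k)}(E_0)$ for one $k$.
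\end{proof}

\end{document}
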